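\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Transition probabilities and cutoff]{Transition probabilities and cutoff for the Hilbert-Galton board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Hilbert-Galton board of Ayyer and Ramassamy, balls fall into a row of bins which is shifted at random times. Its stationary distribution is known, as are the eigenvalues of its finite-ball projections. We compute the transition probabilities of these chains at all times, allowing the rate of a bin to depend on its contents and on those of the bins to its left. For the original rates, we find the Jordan form and the exact separation distance of the finite-ball projections. We also bound their total variation distance from both sides by the tail of the grand coupling time, uniformly in all the parameters. This yields a necessary and sufficient condition for cutoff, as well as the cutoff profile.
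\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Hilbert-Galton board $Z^{(n)}$ was introduced by Ayyer and Ramassamy~\cite{AR}. It is a continuous-time Markov chain on the contents of $n$ bins standing in a row, with two kinds of transitions:
\begin{enumerate}
\item for each $1\le j\le n$, the bin at position $j$ receives a ball at rate $x_j$;
\item at rate $x_0$ there is a \emph{shift}: all the bins move one step to the right, the last one is discarded and an empty bin takes the first position.
\end{enumerate}
If new bins arrive with one ball and only the leftmost $n$ balls are recorded, one obtains a chain $Y^{(n)}$ on the compositions of $n$, called the \emph{$n$-ball projection}. It is a relative of the infinite-bin model of Foss and Konstantopoulos~\cite{FK}, which is surveyed in~\cite{FKMR}.

The main theorem of~\cite{AR} expresses the stationary distribution of $Z^{(n)}$ as a sum over triangular arrays. For $Y^{(n)}$, the same paper gives the stationary distribution, the eigenvalues with their algebraic multiplicities and a description of the grand coupling time. It also shows that the generator is not diagonalizable when $n\ge3$. We are not aware of any later improvement of these results.

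We strengthen them in three ways. First, we compute the law of $Z^{(n)}$ and of $Y^{(n)}$ at every time and from every initial state, in a wider model where the rate of the $j$'th bin is a function of the contents of the first $j$ bins (Theorem~\ref{thm:transition}). The main theorem of~\cite{AR} is the limit $t\to\infty$ in the special case where this function depends only on $j$. Second, we extend the formula for the eigenvalues to the wider model, and we find the complete Jordan form for the original one (Theorem~\ref{thm:jordan}). Third, we determine how the original chain $Y^{(n)}$ approaches stationarity. Its separation distance is a Poisson tail which involves only $x_0+x_1$ (Theorem~\ref{thm:separation}). Its total variation distance depends on all the rates and is governed by the grand coupling time (Theorem~\ref{thm:tv}). From this we characterize the sequences of rates for which there is cutoff (Theorem~\ref{thm:cutoff}) and find the profile when the rates are fixed (Theorem~\ref{thm:profile}).

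Several of our tools have precedents. Triangular forms of the generator underlie the computation of the spectrum in~\cite{AR}, in the de Bruijn process of Ayyer and Strehl~\cite{AS} and in the theory of $\mathscr R$-trivial chains~\cite{ASST}. Fulman~\cite{Fulman} and F\'eray and Rivera-Lopez~\cite{FRL} use commutation relations to find the separation distance of other chains which add and remove one element at a time. In those works, as here, it is attained at a pair of states far from each other. Rhodes and Schilling~\cite{RS1} give a general procedure for computing stationary distributions from semigroup expansions. The upper bound on the total variation distance by a coalescence time is standard, see~\cite{BD,ASST,RS2}. The new part of Theorem~\ref{thm:tv} is the matching lower bound, which requires no regularity of the rates.

\subsection*{Organization of the paper}
Section~\ref{sec:summary} defines growth paths and states the results. In Section~\ref{sec:exact} we prove the exact formulas, all of which come from one triangular relation. Section~\ref{sec:mixing} is devoted to the total variation distance. References to numbered statements of~\cite{AR} follow its arXiv version of November 2017.

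\section{Statement and discussion of the results}
\label{sec:summary}

\subsection{Transition probabilities}

Let $C_n$ be the set of compositions of $n$. For $c=(c_1,\dots,c_\ell)\in C_n$ we write $|c|=n$ and $\ell(c)=\ell$, and we view $c$ as a row of $\ell$ nonempty bins. For $1\le m\le n$, let $c|_m\in C_m$ be the composition formed by the leftmost $m$ balls. For example, $(2,3,1)|_4=(2,2)$.

Fix $x_0>0$ and a number $x(a)\ge0$ for every composition $a$. A composition $c$ of length $\ell$ has $\ell+1$ distinct \emph{successors} $c^0,\dots,c^\ell$, to which we attach weights as follows:
\begin{align*}
c^0&:=(1,c_1,\dots,c_\ell), & \kappa(c,c^0)&:=x_0,\\
c^j&:=(c_1,\dots,c_j+1,\dots,c_\ell), & \kappa(c,c^j)&:=x(c_1,\dots,c_j)\quad(1\le j\le \ell).
\end{align*}
We write $a\nearrow b$ if $b$ is a successor of $a$, and we set
\[
y(a):=\sum_{b\,:\,a\nearrow b}\kappa(a,b).
\]

The chain $Y^{(n)}$ on $C_n$ jumps from $c$ to $c^j|_n$ at rate $\kappa(c,c^j)$ for each $0\le j\le\ell(c)$. The chain $Z^{(n)}$ on $\Z_{\ge0}^n$ jumps from $z$ to $(0,z_1,\dots,z_{n-1})$ at rate $x_0$, and increases $z_j$ by one at rate $x(z_1+1,\dots,z_j+1)$. When dealing with $Z^{(n)}$, we assume that $x$ is bounded on compositions of length at most $n$.

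We call the rates \emph{standard} if $x(a)=x_{\ell(a)}$ for a sequence of nonnegative numbers $(x_j)_{j\ge1}$ with $x_1>0$. These are the rates of~\cite{AR}. In that case $y(a)=y_{\ell(a)}$, where $y_k:=x_0+x_1+\dots+x_k$.

\begin{defn}
Set $\rho((1)):=0$, and $\rho(b):=y(b|_{m-1})$ for $b\in C_m$ with $m\ge2$. A \emph{growth path} $\omega:a\to b$ is a sequence $a=\omega_0\nearrow\omega_1\nearrow\dots\nearrow\omega_r=b$ with $r\ge0$. Its \emph{weight} is
\[
w(\omega):=\prod_{i=1}^r\frac{\kappa(\omega_{i-1},\omega_i)}{\rho(\omega_i)}.
\]
If $e_0,\dots,e_r$ are independent exponential variables with rates $\rho(\omega_0),\dots,\rho(\omega_r)$, where rate $0$ gives the value $+\infty$, we set
\[
q_t(\omega):=\Prob(e_1+\dots+e_r\le t<e_0+e_1+\dots+e_r).
\]
\end{defn}

For $z\in\Z_{\ge0}^n$ and $0\le k\le n$, define the composition
\[
z[k]:=(z_1+1,\dots,z_k+1,1).
\]
In particular $z[0]=(1)$. We denote by $P_t^Y$ and $P_t^Z$ the transition kernels of the two chains.

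\begin{thm}
\label{thm:transition}
For all $t\ge0$, all $c,b\in C_n$ and all $z,z'\in\Z_{\ge0}^n$,
\begin{align}
P^Z_t(z,z')&=\sum_{k=0}^n\ \sum_{\omega:\,z[k]\to z'[n]}w(\omega)\,q_t(\omega),\label{eq:transZ}\\
P^Y_t(c,b)&=\sum_{m=1}^n\ \sum_{\omega:\,c|_m\to b}w(\omega)\,q_t(\omega).\label{eq:transY}
\end{align}
Each chain has a unique stationary distribution, given by
\begin{equation}
\label{eq:stationary}
\pi_{Z^{(n)}}(z')=\sum_{\omega:\,(1)\to z'[n]}w(\omega),\qquad
\pi_{Y^{(n)}}(b)=\sum_{\omega:\,(1)\to b}w(\omega).
\end{equation}
\end{thm}

All these sums are finite and have nonnegative terms. By comparison, the two formulas for $\pi_{Y^{(n)}}$ in~\cite[Theorem 2.4]{AR} are a signed sum and an infinite series. Numbering the balls in order of arrival identifies the growth paths $(1)\to b$ with the set partitions of $\{1,\dots,n\}$ whose blocks, listed by decreasing minima, have sizes $b_1,b_2,\dots$.

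\begin{rem}
Take standard rates and a path $(1)\to z'[n]$. Let $A_{i,j}$ be the number of balls added to the bin which ends at position $i$ while it stands at position $j$. While there are $k+1$ parts, the path adds $d_k:=\sum_{j\le k}A_{n-k+j,j}$ balls in an arbitrary order, and it visits $d_k+1$ compositions, each with $\rho=y_k$. The paths with a given array $A$ therefore have total weight
\[
x_0^n\prod_{1\le j\le i\le n}x_j^{A_{i,j}}\ \prod_{k=1}^n\binom{d_k}{A_{n-k+1,1},\dots,A_{n,k}}\frac1{y_k^{d_k+1}}.
\]
This is the weight of $A$ in~\cite{AR}, so that \eqref{eq:stationary} contains~\cite[Theorem 2.2]{AR}.
\end{rem}

\begin{ex}
There are six growth paths from $(1)$ to $(2,3)$. For standard rates they give
\[
\pi_{Y^{(5)}}(2,3)=x_0x_1\left(\frac{x_1^2+x_2^2}{y_1^2y_2^2}+\frac{2x_1x_2+2x_2^2}{y_1y_2^3}\right),
\]
which agrees with~\cite[Example 2.5]{AR}.
\end{ex}

\subsection{The Jordan form}

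Let $M_n$ be the generator of $Y^{(n)}$, and let $J_s(\lambda)$ be the Jordan block of size $s$ and eigenvalue $\lambda$.

\begin{thm}
\label{thm:jordan}
Let $n\ge2$. For arbitrary rates, the characteristic polynomial of $M_n$ is
\[
\lambda\prod_{1\le|a|\le n-1}(\lambda+y(a)).
\]
For standard rates, the Jordan form of $M_n$ is
\[
J_1(0)\oplus\bigoplus_{a\in C_{n-1}}J_{a_1}\bigl(-y_{\ell(a)}\bigr).
\]
\end{thm}

The second statement does not require the $y_k$ to be distinct. It refines~\cite[Theorem 2.11]{AR}, and it shows that the $2^{n-2}$ eigenvectors constructed there, together with the stationary vector, span all the eigenvectors. If the $y_k$ are distinct, the minimal polynomial is $\lambda\prod_{k=1}^{n-1}(\lambda+y_k)^{n-k}$. Its exponents are those of the partition function in~\cite[Corollary 2.6]{AR}.

\begin{ex}
For standard rates, the Jordan form of $M_4$ is
\[
J_1(0)\oplus J_3(-y_1)\oplus J_2(-y_2)\oplus J_1(-y_2)\oplus J_1(-y_3).
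\]
\end{ex}

\subsection{Convergence to stationarity}

In this subsection the rates are standard and $n\ge2$. We write $\pi=\pi_{Y^{(n)}}$ and consider the separation and total variation distances
\[
s_n(t):=\max_{c,b\in C_n}\left(1-\frac{P^Y_t(c,b)}{\pi(b)}\right),\qquad
d_n(t):=\max_{c\in C_n}\|P^Y_t(c,\cdot)-\pi\|_{\mathrm{TV}}.
\]
Recall that $d_n$ is nonincreasing and that $d_n\le s_n$, see~\cite{LP}. For $0<\varepsilon<1$, the mixing time is $\tmix^{(n)}(\varepsilon):=\inf\{t\ge0\mid d_n(t)\le\varepsilon\}$. There is \emph{cutoff} if $\tmix^{(n)}(\varepsilon)/\tmix^{(n)}(1-\varepsilon)\to1$ for every such $\varepsilon$. We denote by $\Gamma(m,y)$ a sum of $m$ independent exponential variables of rate $y$.

\begin{thm}
\label{thm:separation}
For all $t\ge0$,
\[
s_n(t)=\Prob(\Gamma(n-1,y_1)>t)=e^{-y_1t}\sum_{k=0}^{n-2}\frac{(y_1t)^k}{k!}.
\]
\end{thm}

Thus separation always drops from $1$ to $0$ around time $n/y_1$, in a window of order $\sqrt n/y_1$. The total variation distance can drop much earlier. To describe it, take independent Poisson point processes $Q_j$ of intensity $x_j$ for $j\ge0$, and let $K(t):=\#(Q_0\cap(0,t])$. Following~\cite{AR}, we call a point $s>0$ of $Q_j$ \emph{effective} if $j\le K(s-)+1$. Let $\tau_n$ be the $(n-1)$'th effective point. If the transitions of type $j$ are performed at the points of $Q_j$, then the copies of $Y^{(n)}$ started from all the states agree from time $\tau_n$ on~\cite[Proposition 2.10]{AR}. Finally, define the deterministic time $t_n$ by
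\begin{equation}
\label{eq:tn}
\int_0^{t_n}y_{\lfloor x_0s\rfloor+1}\,ds=n-1.
\end{equation}

\begin{thm}
\label{thm:tv}
For all $n\ge2$, all standard rates and all $t,u\ge0$,
\begin{equation}
\label{eq:sandwich}
\Prob\left(\tau_n>t+\frac u{x_0}\right)-7e^{-u/3}\ \le\ d_n(t)\ \le\ \Prob(\tau_n>t).
\end{equation}
Moreover, for each $0<\varepsilon<1$ there is a constant $A_\varepsilon$, depending only on $\varepsilon$, such that
\begin{equation}
\label{eq:window}
\bigl|\tmix^{(n)}(\varepsilon)-t_n\bigr|\le A_\varepsilon\,\frac{1+\sqrt{x_0t_n}}{x_0}.
\end{equation}
\end{thm}

Since the constants are universal, we may let the rates vary with $n$.

\begin{thm}
\label{thm:cutoff}
For each $n$, let $Y^{(n)}$ have standard rates $(x_j^{(n)})_{j\ge0}$. There is cutoff if and only if
\begin{equation}
\label{eq:criterion}
\lim_{n\to\infty}\min\left(\frac{x_j^{(n)}}{n\,x_0^{(n)}},\ \frac{n\,x_0^{(n)}}{x_1^{(n)}}\right)=0\qquad\text{for every fixed }j\ge2.
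\end{equation}
In that case $\tmix^{(n)}(\varepsilon)/t_n\to1$ for every $0<\varepsilon<1$.
\end{thm}

For instance, there is no cutoff when $x_0^{(n)}=1$ and $x_1^{(n)}=x_2^{(n)}=n$. On the other hand, rates which do not depend on $n$ always satisfy \eqref{eq:criterion}, however irregular they are. For such rates more is true. Set $y_\infty:=\lim_k y_k\in(0,\infty]$.

\begin{thm}
\label{thm:profile}
If the rates do not depend on $n$, then
\begin{equation}
\label{eq:optimal}
\lim_{n\to\infty}\ \sup_{t\ge0}\bigl|d_n(t)-\Prob(\tau_n>t)\bigr|=0.
\end{equation}
Suppose in addition that $y_\infty<\infty$, in which case we set $\alpha=0$, or that there is $\alpha>0$ with $y_{\lceil\lambda k\rceil}/y_k\to\lambda^\alpha$ as $k\to\infty$ for all $\lambda>0$. Then for every $r\in\R$,
\[
\lim_{n\to\infty}d_n\left(t_n+r\sqrt{\frac{v\,t_n}{x_0}}\right)=\int_r^\infty\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,ds,
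\qquad v:=\frac{2\alpha^2}{(\alpha+1)(2\alpha+1)}+\frac{x_0}{y_\infty}.
\]
\end{thm}

\begin{ex}
If $x_j=p(1-p)^j$ with $0<p<1$, the total variation profile is Gaussian with center $n$ and standard deviation $\sqrt n$, whereas separation drops at time $n/(2p-p^2)$. If $x_j=1$ for all $j\ge0$, the profile is Gaussian with center $\sqrt{2n}$ and standard deviation $(2n)^{1/4}/\sqrt3$, whereas separation drops only at time $n/2$.
\end{ex}

\begin{rem}
The corresponding question for $Z^{(n)}$ is much simpler: its worst-case total variation distance is exactly $\Prob(K(t)<n)$. Indeed, $n$ shifts erase the initial state. Before the $n$'th shift some bin holds at least $z_1$ balls, an event whose stationary probability vanishes as $z_1\to\infty$.
\end{rem}

\section{Transition probabilities and spectrum}
\label{sec:exact}

\subsection{A triangular relation}

We denote by $\calL$ the generator of either chain, acting on bounded functions. For the chain $Y^{(n)}$ and $b\in C_m$ with $m\le n$, define $F_b(c):=\one\{c|_m=b\}$. For the chain $Z^{(n)}$ and a composition $b$ of length $k+1\le n+1$ whose last part is $1$, define $F_b(z):=\one\{z[k]=b\}$. In both cases $F_{(1)}=1$, and if $F_b$ is defined and $a\nearrow b$, then $F_a$ is defined.

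\begin{lem}
\label{lem:triangular}
For either chain, and every $b$ for which $F_b$ is defined,
\begin{equation}
\label{eq:triangular}
\calL F_b=-\rho(b)F_b+\sum_{a\,:\,a\nearrow b}\kappa(a,b)F_a.
\end{equation}
\end{lem}

\begin{proof}
Both sides vanish if $b=(1)$, so let $m:=|b|\ge2$.

We start with $Y^{(n)}$. Fix $c\in C_n$, and set $a:=c|_{m-1}$ and $r:=\ell(a)$. Then $c_i=a_i$ for $i<r$, and $c_r\ge a_r$. The $m$'th ball of $c$ either lies in bin $r$ or is the first ball of bin $r+1$, so $c^j|_m=c|_m$ for $j>r$. For $0\le j\le r$ we have $c^j|_m=a^j$. Moreover $\kappa(c,c^j)=\kappa(a,a^j)$ for these $j$, except possibly when $j=r$ and $c_r>a_r$. In the exceptional case $a^r=c|_m$, so the transition does not change $F_b$ and its rate is irrelevant. Hence
\[
\calL F_b(c)=\sum_{j=0}^r\kappa(a,a^j)\bigl(\one\{a^j=b\}-F_b(c)\bigr).
\]
The first terms add up to the value at $c$ of the sum in \eqref{eq:triangular}. The others add up to $-y(a)F_b(c)$, and $y(a)=\rho(b)$ whenever $F_b(c)=1$.

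For $Z^{(n)}$, write $b=(b_1,\dots,b_k,1)$. Only the shift and the arrivals in the first $k$ bins can affect $F_b$. On $\{F_b=1\}$ their total rate is $y(b_1,\dots,b_k)=\rho(b)$. A transition of type $0\le j\le k$ leads from $z$ into $\{F_b=1\}$ if and only if $F_a(z)=1$ for a composition $a$ with $a^j=b$, and its rate is then $\kappa(a,b)$. This gives \eqref{eq:triangular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Fix one of the chains and an initial state, and let $u_b(t)$ be the expectation of $F_b$ at time $t$. The jump rates are bounded, so Lemma~\ref{lem:triangular} gives $u_b'=-\rho(b)u_b+\sum_{a\nearrow b}\kappa(a,b)u_a$. Thus $u_{(1)}=1$, and for $b\ne(1)$,
\[
u_b(t)=e^{-\rho(b)t}u_b(0)+\sum_{a\,:\,a\nearrow b}\frac{\kappa(a,b)}{\rho(b)}\int_0^t\rho(b)e^{-\rho(b)s}u_a(t-s)\,ds.
\]
The path reduced to $b$ has $q_t=e^{-\rho(b)t}$. If $\omega$ is obtained by appending $b$ to a path $\omega'$, then conditioning on the last exponential variable gives
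\[
q_t(\omega)=\int_0^t\rho(b)e^{-\rho(b)s}q_{t-s}(\omega')\,ds.
\]
By induction on $|b|$, we obtain
\[
u_b(t)=\sum_a u_a(0)\sum_{\omega:\,a\to b}w(\omega)q_t(\omega).
\]
For $Z^{(n)}$ started from $z$, the compositions with $u_a(0)\neq0$ are the $z[k]$. For $Y^{(n)}$ started from $c$, they are the $c|_m$. This proves \eqref{eq:transZ} and \eqref{eq:transY}.

From any state, the probability that the transitions during $(0,1]$ are exactly $n$ shifts is bounded below by a positive constant, and the resulting state is always the same. By Doeblin's criterion, each chain converges to a unique stationary distribution. As $t\to\infty$, $q_t(\omega)$ tends to $1$ if $\omega$ starts at $(1)$, and to $0$ otherwise, because $\rho(a)\ge x_0$ for $a\ne(1)$. This gives \eqref{eq:stationary}.
\end{proof}

\subsection{The Jordan form}

For a possibly empty composition $a$ with $|a|\le n-1$, set $H_a:=F_{(a,1)}$, a function on $C_n$. Then $H_a(c)=1$ if and only if $a$ is an initial segment of the list $(c_1,\dots,c_{\ell(c)-1})$. Deleting the last part is a bijection from $C_n$ to the set of these $a$. So the matrix $(H_a(c))$ is unitriangular in a suitable order, and the $H_a$ form a basis of $\R^{C_n}$.

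\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
For $0\le m\le n-1$, let $\calV_m$ be the span of the $H_a$ with $|a|\le m$. We have $\calL H_\emptyset=0$. By Lemma~\ref{lem:triangular}, $\calL H_a+y(a)H_a\in\calV_{|a|-1}$ for $a\ne\emptyset$. This gives the characteristic polynomial. It also shows that $\calL$ preserves $\calV_m$ and acts diagonally on $\calV_m/\calV_{m-1}$.

Now take standard rates. Writing $\delta_j$ for the $j$'th unit vector, \eqref{eq:triangular} reads
\begin{equation}
\label{eq:LH}
\calL H_a=-y_{\ell(a)}H_a+\sum_{j\,:\,a_j\ge2}x_jH_{a-\delta_j}+x_0\one\{a_1=1\}H_{(a_2,\dots,a_{\ell(a)})}.
\end{equation}
Fix $\lambda\in\{y_1,\dots,y_{n-1}\}$, set $N:=\calL+\lambda$, and let $\calW_m$ be the generalized kernel of $N$ in $\calV_m$. Note that $\calW_0=0$. We claim that
\begin{equation}
\label{eq:onto}
N\calW_m=\calW_{m-1}\qquad(1\le m\le n-1).
\end{equation}
Since $N$ is diagonal on $\calV_m/\calV_{m-1}$, we have $N\calW_m\subset\calW_m\cap\calV_{m-1}=\calW_{m-1}$.

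For the other inclusion, we show that $H_a\in N\calV_m$ whenever $|a|\le m-1$. We use induction on $|a|$ and, for fixed $|a|$, decreasing induction on $a_1$. First, $NH_\emptyset=\lambda H_\emptyset$ with $\lambda>0$. Next, if $y_{\ell(a)}\ne\lambda$, then $NH_a$ is a nonzero multiple of $H_a$ plus an element of $\calV_{|a|-1}$. Finally, if $y_{\ell(a)}=\lambda$, then \eqref{eq:LH} gives
\[
NH_{a+\delta_1}=x_1H_a+\sum_{j\ge2\,:\,a_j\ge2}x_jH_{a+\delta_1-\delta_j}.
\]
Here $x_1>0$, and the compositions in the sum have size $|a|$ and first part $a_1+1$. This completes the induction, so $\calV_{m-1}\subset N\calV_m$. The spectral projection onto $\calW_{n-1}$ is a polynomial in $\calL$, and applying it yields $\calW_{m-1}\subset N\calW_m$. This proves \eqref{eq:onto}.

It follows that $N^s\calW_{n-1}=\calW_{n-1-s}$ for $0\le s\le n-1$. For $1\le s\le n-1$, the number of Jordan blocks with eigenvalue $-\lambda$ and size at least $s$ is therefore
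\[
\dim\calW_{n-s}-\dim\calW_{n-1-s}=\#\{a\in C_{n-s}\mid y_{\ell(a)}=\lambda\},
\]
and there are no larger blocks. Adding $s-1$ to the first part identifies this set with the set of $a\in C_{n-1}$ such that $y_{\ell(a)}=\lambda$ and $a_1\ge s$. This is the stated Jordan form.
\end{proof}

\subsection{Separation distance}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
For standard rates, $\rho(a)\ge y_1$ for all $a\ne(1)$. A path $\omega:(1)\to b$ with $b\in C_n$ has $n-1$ steps, so $q_t(\omega)\ge\Prob(\Gamma(n-1,y_1)\le t)$. Keeping only the terms with $m=1$ in \eqref{eq:transY}, we get
\[
P_t^Y(c,b)\ge\pi(b)\,\Prob(\Gamma(n-1,y_1)\le t).
\]
Now take $c=(1,n-1)$ and $b=(n)$. For $m\ge2$, the composition $c|_m$ has two parts, so there is no path from it to $b$. The only path from $(1)$ to $b$ is $(1)\nearrow(2)\nearrow\dots\nearrow(n)$, along which $\rho=y_1$ after the first term. Hence equality holds:
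\begin{equation}
\label{eq:extreme}
\pi((n))=\left(\frac{x_1}{y_1}\right)^{n-1},\qquad
P_t^Y\bigl((1,n-1),(n)\bigr)=\pi((n))\,\Prob(\Gamma(n-1,y_1)\le t).
\end{equation}
The theorem follows.
\end{proof}

\section{Total variation distance}
\label{sec:mixing}

Throughout this section the rates are standard. By rescaling time we assume that $x_0=1$, so that $y_j\ge1$. We write $\tau$ for $\tau_n$.

\subsection{Epochs}

Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the positive points of $Q_0$. The $j$'th \emph{epoch} is the interval $(\sigma_{j-1},\sigma_j]$. We denote by $D_j$ its length, by $G_j$ its number of effective points and by $\xi_j$ its number of points of $Q_j$. The triples $(D_j,G_j,\xi_j)$ are independent. The variable $D_j$ is exponential with rate $1$, and given $D_j$, the variable $G_j-1$ is Poisson with mean $(y_j-1)D_j$. Thus $G_j$ is geometric on $\{1,2,\dots\}$, and
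\begin{equation}
\label{eq:moments}
\E G_j=y_j,\qquad \operatorname{Var}G_j=y_j(y_j-1),\qquad \operatorname{Cov}(D_j,G_j)=y_j-1.
\end{equation}
In particular $G_j$ is stochastically nondecreasing in $j$. Set
\[
S_m:=G_1+\dots+G_m,\qquad W_m:=\xi_1+\dots+\xi_m,\qquad \nu:=\min\{m\mid S_m\ge n-1\}.
\]
Then $\nu\le n-1$ and $\sigma_{\nu-1}<\tau\le\sigma_\nu$.

\begin{lem}
\label{lem:concentration}
Let $k:=\lceil t_n\rceil$. For every integer $h\ge1$,
\[
\Prob(|\nu-k|>h)\le\frac{2(k+h)}{h^2},\qquad
\Prob(|\tau-k|>2h+1)\le\frac{4(k+h)}{h^2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:tn}, $\E S_{k-1}<n-1\le\E S_k$. Replace $G_{k+1},\dots,G_{k+h}$ by independent copies of $G_k$. This makes $S_{k+h}$ stochastically smaller, and the new sum has mean at least $n-1+hy_k$ and variance at most $(k+h)y_k^2$. By Chebyshev's inequality,
\[
\Prob(\nu>k+h)=\Prob(S_{k+h}<n-1)\le\frac{k+h}{h^2}.
\]
Let $m:=k-h-1$. If $m\ge1$, then $S_m$ has mean at most $n-1-hy_m$ and variance at most $ky_m^2$, so $\Prob(\nu\le m)\le k/h^2$. If $m\le0$, this probability is zero. This proves the first bound.

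When $|\nu-k|\le h$, we have $\sigma_{\max(m,0)}<\tau\le\sigma_{k+h}$. Since $\sigma_i$ has mean and variance $i$, two more applications of Chebyshev's inequality give the second bound.
\end{proof}

The next estimate is the key to the lower bound. A direct computation gives $\E\binom{W_m}{k}\le y_m^k$ for deterministic $m$. The point is that a similar bound holds at the random index $\nu$, which is correlated with the $\xi_j$, even if $y_j$ varies abruptly.

\begin{lem}
\label{lem:factorial}
For every integer $k\ge0$,
\[
\E\left[\binom{W_\nu}{k}\,y_\nu^{-k}\right]\le k+1.
\]
\end{lem}

\begin{proof}
We may assume that $k\ge1$. During the $j$'th epoch, the types of the successive effective points are independent with law $(x_i/y_j)_{0\le i\le j}$, up to the first point of type $0$. Writing $g_j(z):=\E z^{G_j}=z/(y_j-z(y_j-1))$, we get
\[
\E\bigl[(1+s)^{\xi_j}z^{G_j}\bigr]=\frac{z}{y_j-z(y_j-1)-zsx_j}=\sum_{i\ge0}s^ix_j^i\,g_j(z)^{i+1}.
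\]
Hence, for every nonnegative function $\phi$,
\begin{equation}
\label{eq:sizebias}
\E\left[\binom{\xi_j}{i}\phi(G_j)\right]=x_j^i\,\E\bigl[\phi(G_j+G_j^{(1)}+\dots+G_j^{(i)})\bigr],
\end{equation}
where the $G_j^{(\cdot)}$ are independent copies of $G_j$.

Let $\mathbf k=(k_1,k_2,\dots)$ range over the sequences of nonnegative integers with sum $k$. Set $x^{\mathbf k}:=\prod_jx_j^{k_j}$, and let $J=J(\mathbf k)$ be the largest $j$ with $k_j>0$. By Vandermonde's identity,
\[
\binom{W_\nu}{k}=\sum_{\mathbf k}\one\{\nu\ge J\}\prod_j\binom{\xi_j}{k_j}.
\]
Let $\nu^{\mathbf k}$ be defined like $\nu$, after adding $k_j$ independent copies to each $G_j$. Then $\nu^{\mathbf k}\le\nu$. Applying \eqref{eq:sizebias} in each epoch, we obtain
\begin{equation}
\label{eq:expanded}
\begin{split}
\E\left[\binom{W_\nu}{k}y_\nu^{-k}\right]
&=\sum_{\mathbf k}x^{\mathbf k}\,\E\bigl[\one\{\nu^{\mathbf k}\ge J\}\,y_{\nu^{\mathbf k}}^{-k}\bigr]\\
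&\le\sum_{\mathbf k}x^{\mathbf k}\,\E\bigl[\one\{\nu\ge J\}\,y_{\max(\nu^{\mathbf k},J)}^{-k}\bigr].
\end{split}
\end{equation}
Fix $\mathbf k$, and let $R$ be the sum of the $k$ added variables. It is independent of $(G_j)_{j\ge1}$. For $m\ge J$ it is stochastically dominated by $G_{m+1}+\dots+G_{m+k}$, since each of its terms is geometric with mean at most $y_J$. Therefore, for $m\ge J$,
\begin{align*}
\Prob(\nu\ge J,\ \nu^{\mathbf k}\le m)&=\Prob(S_{J-1}<n-1\le S_m+R)\\
&\le\Prob(S_{J-1}<n-1\le S_{m+k})=\Prob(\nu\ge J,\ \nu-k\le m).
\end{align*}
So on the event $\{\nu\ge J\}$, the variable $\max(\nu^{\mathbf k},J)$ stochastically dominates $\max(\nu-k,J)$. As $y_m^{-k}$ is nonincreasing in $m$, the quantity \eqref{eq:expanded} is at most
\[
\E\Biggl[\ \sum_{\mathbf k\,:\,J(\mathbf k)\le\nu}x^{\mathbf k}\,y_{\max(\nu-k,J(\mathbf k))}^{-k}\Biggr].
\]
For every $m\ge1$ we have $\sum_{J(\mathbf k)\le m}x^{\mathbf k}\le(x_1+\dots+x_m)^k\le y_m^k$. Thus the terms with $J\le\nu-k$ contribute at most $1$ in total, and each of the at most $k$ remaining values of $J$ contributes at most $1$.
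\end{proof}

\subsection{The lifetime of the rightmost bin}

Place a \emph{tagged} bin with one ball at position $1$ at time $0$. Let each point of $Q_0$ create a bin with one ball at position $1$, and let each point of $Q_j$ add a ball to the bin then at position $j$. No ball is deleted. The effective points are exactly those which add a ball to the tagged bin or to its left. So $\tau$ is the first time when the tagged bin and the bins to its left hold $n$ balls together. Let $\tau'>\tau$ be the first time when the bins strictly to its left hold $n$ balls. In the $n$-ball projection, the tagged bin is the rightmost one exactly during $[\tau,\tau')$.

\begin{lem}
\label{lem:lifetime}
We have $\E\,e^{(\tau'-\tau)/3}\le6$.
\end{lem}

\begin{proof}
Let $B$ be the number of balls in the tagged bin at time $\tau$, so that $n-B$ balls lie to its left. This bin is at position $j$ during the $j$'th epoch, hence $B-1\le W_\nu$. Both $B$ and $\nu$ are determined by the history $\mathcal F_\tau$ up to time $\tau$.

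Wait for the first shift strictly after $\tau$. It adds one ball to the left of the tagged bin, which from then on is at position at least $\nu+1$. Every later point of $Q_0\cup\dots\cup Q_\nu$ adds another ball to its left, and $B-1$ of them suffice. Given $\mathcal F_\tau$, the difference $\tau'-\tau$ is thus dominated by the sum of an exponential variable of rate $1$ and an independent $\Gamma(B-1,y_\nu)$. Using $y_\nu\ge1$, we get
\[
\E\bigl[e^{(\tau'-\tau)/3}\mid\mathcal F_\tau\bigr]\le\frac32\left(1-\frac1{3y_\nu}\right)^{-(B-1)}\le\frac32\left(1+\frac1{2y_\nu}\right)^{W_\nu}.
\]
By the binomial theorem and Lemma~\ref{lem:factorial}, the expectation of the right-hand side is at most $\frac32\sum_{k\ge0}(k+1)2^{-k}=6$.
\end{proof}

We also need the bi-infinite construction of~\cite[Section 3.1]{AR}. Let the $Q_j$ live on the whole line, and apply the rules above at all their points. The leftmost $n$ balls then form a process which is invariant under time translations and follows the dynamics of $Y^{(n)}$. Its law at any time is therefore $\pi$.

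\begin{proof}[Proof of Theorem~\ref{thm:tv}]
The upper bound in \eqref{eq:sandwich} is the coupling inequality. For the lower bound, fix $u\ge0$. Let $f(c)\in[0,1]$ be the probability that, in the chain $Y^{(n)}$ started from $c$, the rightmost bin of $c$ has not been deleted by time $u$.

Start the chain from $(n)$. The initial bin remains the rightmost one until it is deleted, at time $\tau'$. By the Markov property,
\[
\sum_bP_t^Y((n),b)f(b)\ge\Prob(\tau'>t+u)\ge\Prob(\tau>t+u).
\]
On the other hand, $\pi(f)$ is the probability that, in the bi-infinite process, a single bin is rightmost throughout $[0,u]$. Bins are created at rate $1$, and the interval during which a bin is rightmost depends only on the points after its creation. We sum over the creation time $-r$ of this bin, using the Mecke formula~\cite[Theorem 4.1]{LastPenrose}:
\[
\pi(f)=\int_0^\infty\Prob(\tau\le r,\ \tau'>r+u)\,dr=\E\max(\tau'-\tau-u,0).
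\]
Since $\max(s,0)\le3e^{s/3-1}$, Lemma~\ref{lem:lifetime} gives $\pi(f)\le18e^{-1}e^{-u/3}\le7e^{-u/3}$. The expectations of $f$ under two distributions differ by at most their total variation distance, which proves \eqref{eq:sandwich}.

Now let $k=\lceil t_n\rceil$ and $h=\lceil A\sqrt k\rceil$ with $A\ge1$. By Lemma~\ref{lem:concentration}, $\Prob(|\tau-k|>2h+1)\le8/A$. Choose $A$ and $u$, depending only on $\varepsilon$, such that $8/A+7e^{-u/3}<\min(\varepsilon,1-\varepsilon)$. Then \eqref{eq:sandwich} gives
\[
k-2h-2-u\le\tmix^{(n)}(\varepsilon)\le k+2h+1,
\]
and \eqref{eq:window} follows.
\end{proof}

\subsection{The criterion for cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
We drop the superscripts and normalize $x_0=1$ for each $n$. Every subsequence has a further subsequence along which $y_j/n$ converges to some $\eta_j\in[0,\infty]$ for each $j\ge1$. We work along such subsequences.

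Assume \eqref{eq:criterion}. It suffices to prove that $\tmix^{(n)}(\varepsilon)/t_n\to1$ along each of them. If $\eta_1<\infty$, then \eqref{eq:criterion} forces $x_j/n\to0$ for all $j\ge2$, so all the $\eta_j$ are equal. This leaves three cases.

\textbf{Case I: $\eta_j=0$ for all $j$.} Then $t_n\to\infty$ by \eqref{eq:tn}, and \eqref{eq:window} gives the result.

\textbf{Case II: $\eta_1=\infty$.} For large $n$ we have $t_n=(n-1)/y_1$. By Theorem~\ref{thm:separation} and \eqref{eq:extreme},
\[
(1-1/y_1)^{n-1}s_n(t)\le d_n(t)\le s_n(t).
\]
The prefactor tends to $1$, and $\Gamma(n-1,y_1)/t_n\to1$ in probability. The result follows.

\textbf{Case III: $\eta_j=\eta\in(0,\infty)$ for all $j$.} Then $t_n\to1/\eta$, and $d_n(t)\le s_n(t)\to0$ for $t>1/\eta$. Fix $t<1/\eta$. For $\delta>0$, let $\mathcal A_\delta$ be the set of compositions of $n$ in which some part other than the last is at most $\delta n$.

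Start the chain from $(1,1,n-2)$ and follow the bin initially at position $2$. Given $Q_0$, whose law does not depend on $n$, the number of balls added to its left by time $t$ is $K(t)$ plus a Poisson variable of mean
\[
\int_0^t(y_{K(s)+1}-1)\,ds=(\eta t+o(1))n.
\]
The number added to the bin itself is Poisson with mean $\int_0^tx_{K(s)+2}\,ds=o(n)$. Since $\eta t<1$, with probability tending to $1$ this bin is present, is not the last one and holds at most $\delta n$ balls. So $P_t^Y((1,1,n-2),\mathcal A_\delta)\to1$.

In the bi-infinite process, consider for each bin the number of balls that it received while at position $1$. For the first $M$ bins at time $0$, these numbers divided by $n$ converge in law to independent exponential variables with mean $\eta$. If each of these bins holds more than $\delta n$ balls and together they hold at least $n$, then the state is not in $\mathcal A_\delta$. Hence
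\[
\limsup_n\pi(\mathcal A_\delta)\le M\delta/\eta+\Prob(\Gamma(M,1)\le1/\eta).
\]
Taking $M$ large and then $\delta$ small shows that $d_n(t)\to1$. This settles Case III.

Conversely, suppose that \eqref{eq:criterion} fails for some $j\ge2$. Then there is a subsequence with $\eta_1<\infty$ and $\eta_j>\eta_1$. Take any $t$ with $1/\eta_j<t<1/\eta_1$, where $1/0=\infty$ and $1/\infty=0$. After time $\sigma_{j-1}$ all the points of $Q_0\cup\dots\cup Q_j$ are effective. So $\tau$ is dominated by $\sigma_{j-1}+\Gamma(n-1,y_j)$, and the second term tends to $1/\eta_j$ in probability. Therefore
\[
\limsup_nd_n(t)\le\Prob(\sigma_{j-1}\ge t-1/\eta_j)<1.
\]
On the other hand, the chain started from $(n)$ stays there until the first shift. By \eqref{eq:extreme},
\[
\liminf_nd_n(t)\ge e^{-t}-\lim_n(1-1/y_1)^{n-1}=e^{-t}-e^{-1/\eta_1}>0.
\]
Apply this to two such times $t<t'$. For small $\varepsilon$ and large $n$ in the subsequence, we get $\tmix^{(n)}(1-\varepsilon)\le t$ and $\tmix^{(n)}(\varepsilon)\ge t'$. So there is no cutoff.
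\end{proof}

\subsection{The profile}

In this subsection the rates do not depend on $n$.

\begin{lem}
\label{lem:spread}
For every $u>0$, we have $\sup_t\Prob(t<\tau_n\le t+u)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Suppose that $y_\infty<\infty$. Given the sequence of types of the effective points, $\tau_n$ is a sum of $n-1$ independent exponential variables with rates in $[y_1,y_\infty]$. By the Berry-Esseen theorem, its conditional distribution function is within $O(n^{-1/2})$ of that of a Gaussian variable of variance at least $(n-1)/y_\infty^2$, uniformly in the sequence of types. The claim follows.

Suppose that $y_\infty=\infty$, and fix $M\ge1$. Let $\sigma_M+\theta_m$ be the $m$'th effective point after $\sigma_M$. The sequence $(\theta_m)$ is independent of $\sigma_M$, and $\tau_n=\sigma_M+\theta_{n-1-S_M}$ whenever $S_M<n-1$. Given the past, $\theta_{m+1}-\theta_m$ is exponential with rate $y_{K(\sigma_M+\theta_m)+1}$, which tends to infinity almost surely with $m$. Thus $\theta_{m+1}-\theta_m\to0$ in probability. Since $S_M$ is finite and does not depend on $n$, it follows that $\tau_n-\sigma_M-\theta_{n-1}\to0$ in probability. By independence,
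\[
\limsup_n\ \sup_t\Prob(t<\tau_n\le t+u)\le\sup_t\Prob(t<\sigma_M\le t+u+2).
\]
The right-hand side tends to $0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By \eqref{eq:sandwich}, for all $t\ge0$ and $u>0$,
\[
0\le\Prob(\tau_n>t)-d_n(t)\le\Prob(t<\tau_n\le t+u)+7e^{-u/3}.
\]
Letting $n$ and then $u$ tend to infinity, we obtain \eqref{eq:optimal} from Lemma~\ref{lem:spread}.

It remains to show that $(\tau_n-t_n)/\sqrt{t_n}$ converges to a centered Gaussian variable of variance $v$. We follow Anscombe's method for randomly stopped sums~\cite{Anscombe}. Let $k=\lceil t_n\rceil$, which tends to infinity, and write $o_{\Prob}$ for error terms that are negligible in probability. Fix $A>0$. Since $(y_m)$ is monotone, either hypothesis implies that $y_m/y_k\to1$ uniformly over $|m-k|\le A\sqrt k$. By \eqref{eq:moments} and Kolmogorov's maximal inequality, uniformly over these $m$,
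\[
\sigma_m-\sigma_k=m-k+o_{\Prob}(\sqrt k),\qquad
S_m-S_k=(m-k)y_k+o_{\Prob}(y_k\sqrt k).
\]
By Lemma~\ref{lem:concentration}, $(\nu-k)/\sqrt k$ is tight, so we may use these estimates with $m=\nu-1$ and $m=\nu$. From $\sigma_{\nu-1}<\tau\le\sigma_\nu$ and $S_{\nu-1}<n-1\le S_\nu$, we deduce that
\[
\tau=\sigma_k+\nu-k+o_{\Prob}(\sqrt k),\qquad
n-1=S_k+(\nu-k)y_k+o_{\Prob}(y_k\sqrt k).
\]
We also have $|n-1-\E S_k|\le y_k$ and $|t_n-k|\le1$. Eliminating $\nu$ gives
\[
\tau-t_n=\sum_{j=1}^k\left(D_j-1-\frac{G_j-y_j}{y_k}\right)+o_{\Prob}(\sqrt k).
\]
The summands are independent and centered, and their fourth moments are uniformly bounded because $y_j\le y_k$. By \eqref{eq:moments}, the average of their variances is
\[
\frac1k\sum_{j=1}^k\left(\Bigl(1-\frac{y_j}{y_k}\Bigr)^2+\frac2{y_k}-\frac{y_j}{y_k^2}\right).
\]
By dominated convergence, this tends to $\int_0^1(1-\lambda^\alpha)^2\,d\lambda+1/y_\infty=v$, which is positive. Lyapunov's central limit theorem completes the proof.
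\end{proof}

\end{document}
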